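\documentclass[oneside,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\parbf}[1]{\medskip\noindent{\bf #1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pull}{pull}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Short}{Short}

\begin{document}
\title{Intrinsic isometries in Euclidean space\\ by Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Petrunin, a compact metric space has an intrinsic isometry to
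Euclidean $d$-space exactly when it is an inverse limit of Euclidean $d$-polyhedra.
This note gives a short self-contained proof.
It avoids the approximation theorem of Krat and Akopyan, on which the original proof rests.
\end{abstract}

\section{Introduction}

An \emph{intrinsic isometry} is a map that lets one recover the distances in its source
by measuring the images of fine chains; all definitions are collected in
Section~\ref{prelim}.
The notion appears in the book of Mikhael Gromov \cite[2.4.10]{gromov} under the name
\emph{strong isometry}.

For polyhedra, such maps to the Euclidean space $\EE^d$ are supplied by the following
result, which is quoted only for comparison.

\begin{theorem}\label{akopyan}
Every short map from a Euclidean $d$-polyhedron to $\EE^d$ is a uniform limit of
piecewise linear intrinsic isometries.
\end{theorem}

It is due to Svetlana Krat \cite{krat} for $d=2$ and to Arseniy Akopyan \cite{akopyan}
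in general, and it strengthens a folding theorem of Viktor Zalgaller \cite{zalgaller}.
One ingredient of its proof is the extension theorem of Ulrich Brehm \cite{brehm},
found again by Akopyan and Alexey Tarasov \cite{akopyan-tarasov}.
The lectures \cite{petrunin-yashinski} present these results for $d=2$.

\parbf{The criterion.}
Call a compact metric space \emph{pro-Euclidean of rank $\le d$} if it is an inverse limit
of Euclidean $d$-polyhedra.
Our aim is to reprove the following result of Anton Petrunin \cite{petrunin}.

\begin{maintheorem}\label{main}
Let $\X$ be a compact metric space.
An intrinsic isometry $\X\to\EE^d$ exists if and only if $\X$ is pro-Euclidean of
rank $\le d$.
\end{maintheorem}

In \cite{petrunin}, the ``if'' part is deduced from Theorem~\ref{akopyan};
the version for embeddings, due to Barry Minemyer \cite{minemyer}, depends on it as well.
I am not aware of an earlier proof that avoids this theorem.

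\parbf{What becomes simpler.}
Theorem~\ref{akopyan} folds a whole polyhedron, so the folds must match across all faces.
We ask only for a condition at each point separately, called \emph{tautness}:
the distances from the point to some small shell around it are nearly preserved.
This condition is open, and it bounds the images of chains from below.
To achieve it inside a given simplex, one may first flatten all the adjacent simplices into
a single half-space.
This reduces the problem to $\EE^d$, one simplex at a time, and Baire's theorem
combines the results.
In $\EE^d$ we need Brehm's theorem, and a short proof of it is included.

In the ``only if'' part, the polyhedra are glued from lattice cubes, as in \cite{petrunin}.
The new gluing rule makes the maps of the inverse system tautological.
It then suffices to check that the map from $\X$ to the limit is a bijection;
no estimates along paths in the polyhedra are needed.

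Baire's theorem was applied to a related problem by Bernd Kirchheim, Emanuele Spadaro and
L\'aszl\'o Sz\'ekelyhidi \cite{KSS}.
They show that a typical short map from a Riemannian $d$-manifold to $\EE^d$ preserves the
lengths of rectifiable curves, and they point out that their technique does not extend to
intrinsic isometries.
Further credits are given in Section~\ref{comments}.

\section{Preliminaries}\label{prelim}

\parbf{Standard definitions.}
Throughout, $d\ge1$, spaces are nonempty, and $|x-x'|$ is the distance between $x$ and $x'$.
\emph{Short} means $1$-Lipschitz.
For compact $\X$, the short maps $\X\to\EE^d$ form a complete metric space $\Short(\X)$
with the uniform distance $\|f-g\|$.
We use Baire's theorem: in a complete metric space, a countable intersection of open dense
sets is dense.

A \emph{Euclidean $d$-polyhedron} is a length space with a finite triangulation all of whose
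simplices are isometric to simplices in $\EE^d$.
Its distances are the infima of lengths of broken lines with each edge in one simplex.
Hence a map that is $L$-Lipschitz on every simplex is $L$-Lipschitz.

\parbf{Intrinsic isometries.}
A \emph{$\delta$-chain} in $\X$ is a sequence $x_0,\dots,x_k$ with
$|x_{i-1}-x_i|\le\delta$ for all $i$.
For a map $f\colon\X\to\EE^d$, its \emph{$f$-length} is $\sum_i|f(x_{i-1})-f(x_i)|$.
Let $\pull_{f,\delta}(x,x')$ be the infimum of the $f$-lengths of $\delta$-chains from
$x$ to $x'$, and put
\[\pull_f(x,x')=\sup_{\delta>0}\pull_{f,\delta}(x,x')\in[0,\infty].\]
The map $f$ is an \emph{intrinsic isometry} if $\pull_f(x,x')=|x-x'|$ for all $x,x'$.
By the triangle inequality, such a map is short.

\parbf{Inverse limit.}
An \emph{inverse system} consists of polyhedra $\PP_n$ and short maps
$\varphi_{m,n}\colon\PP_m\to\PP_n$, $m\ge n$, such that $\varphi_{n,n}$ is the identity and
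$\varphi_{m,n}\circ\varphi_{k,m}=\varphi_{k,n}$.
A \emph{thread} is a sequence $y=(y_n)$, $y_n\in\PP_n$, with $\varphi_{m,n}(y_m)=y_n$.
The distance between threads is the limit of a nondecreasing sequence:
\[|y-y'|=\lim_{n\to\infty}|y_n-y'_n|.\]
A compact metric space is the \emph{inverse limit} of the system if it is isometric to the
space of all threads.

\begin{proposition}\label{upper}
Suppose that all distances in the space of threads $\Y$ are finite.
If $h\colon\Y\to\EE^d$ is short, then $\pull_h(y,y')\le|y-y'|$ for all $y,y'\in\Y$.
\end{proposition}

\begin{proof}
Put $\ell=|y-y'|$.
Let $M_n$ be the set of points of $\PP_n$ within $\ell/2$ of both $y_n$ and $y'_n$.
These sets are compact and nonempty, and $\varphi_{m,n}(M_m)\subset M_n$.
So some thread passes through all of them; it is a midpoint of $y$ and $y'$.
Repeated halving gives arbitrarily fine chains from $y$ to $y'$ whose steps add up to $\ell$.
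Their $h$-lengths are at most~$\ell$.
\end{proof}

\parbf{Foldings.}
A \emph{motion} is any isometry of $\EE^d$.
A continuous map $\Phi\colon\EE^d\to\EE^d$ is a \emph{folding} if for every bounded set
there are finitely many motions such that at each point of the set $\Phi$ agrees with one
of them.
By continuity, near a point $y$ only the motions $T$ with $T(y)=\Phi(y)$ are used.
Therefore
\begin{equation}\label{radial}
|\Phi(x)-\Phi(y)|=|x-y|\quad\text{for all $x$ sufficiently close to $y$.}
\end{equation}
Applying this along segments, we see that foldings are short.

\begin{lemma}[Brehm]\label{brehm}
Any short map $f$ from a finite set $A\subset\EE^d$ to $\EE^d$ extends to a bounded folding.
\end{lemma}

\begin{proof}
We use induction on the size of $A$.
For $A=\varnothing$, apply $t\mapsto\dist(t,\ZZ)$ to each coordinate.
Now let $a\in A$, $b=f(a)$, and let $\Phi$ be a bounded folding that agrees with $f$ on
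$A\setminus\{a\}$.
We may assume that $\Phi(a)\ne b$.
Put
\[\Omega=\{\,x:|\Phi(x)-b|>|x-a|\,\},\qquad Z=\{\,z:|\Phi(z)-b|=|z-a|\,\}.\]
The set $\Omega$ is open and bounded, and $\Omega\cap A=\{a\}$ because $f$ is short.
The set $Z$ is compact and contains $\partial\Omega$, so the segments $[a,z]$, $z\in Z$,
cover $\Omega$.

Define $\Psi$ by two rules: $\Psi=\Phi$ outside $\Omega$, and for each $z\in Z$ it maps
$[a,z]$ isometrically onto $[b,\Phi(z)]$, with $a\mapsto b$.
To see that they are consistent, take $x\in[a,z]$.
Then
\[|\Phi(x)-b|\ge|\Phi(z)-b|-|z-x|=|x-a|.\]
If $x\notin\Omega$, equality holds, which forces $\Phi(x)$ to be the point of $[b,\Phi(z)]$
at distance $|x-a|$ from $b$.
So the rules agree at $x$.
Taking $x\in Z$, we see that they also agree on nested segments.

The map $\Psi$ extends $f$ and is bounded.
Its graph is the union of the graph of $\Phi|_{\EE^d\setminus\Omega}$ and a continuous image
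of $Z\times[0,1]$.
So the graph is closed, and $\Psi$ is continuous.

Finally, $\Phi$ uses finitely many motions $T$ on $Z$.
Let $T'$ be $T$ followed by the reflection that swaps $T(a)$ and $b$;
if $T(a)=b$, let $T'=T$.
If $z\in Z$ and $\Phi(z)=T(z)$, then $T(z)$ is equidistant from $T(a)$ and $b$.
Hence $T'(z)=\Phi(z)$ and $T'(a)=b$, so $\Psi=T'$ on $[a,z]$.
Thus $\Psi$ is a folding.
\end{proof}

\parbf{Taut maps.}
Fix a Euclidean $d$-polyhedron $\PP$ and $0<\eps<1$.
A map $g\in\Short(\PP)$ is \emph{$\eps$-taut at $y\in\PP$} if there are numbers
$0<\delta<r<\eps$ such that
\begin{equation}\label{taut}
r\le|x-y|\le2r\quad\Longrightarrow\quad|g(x)-g(y)|>(1-\eps)\cdot|x-y|+\delta.
\end{equation}
We call $\delta$ a \emph{margin} at $y$.

For fixed $\delta$ and $r$, condition \eqref{taut} is open in $y$, since $\PP$ is compact.
So the points with margin $\delta$ form an open set, and this set grows as $\delta$ decreases.
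Consequently, if $g$ is $\eps$-taut at all points of a compact set $K$, then
\emph{one margin $\delta$ serves all of $K$}.
In this case every short map within $\delta/4$ of $g$ has margin $\delta/2$ on $K$.
Hence \emph{the maps that are $\eps$-taut on $K$ form an open set in $\Short(\PP)$}.

\begin{lemma}\label{lower}
Let $g$ be $\eps$-taut on all of $\PP$ with margin $\delta$, and let
$\psi\colon\X\to\PP$ be short.
If $h\colon\X\to\EE^d$ satisfies $\|h-g\circ\psi\|<\delta/2$, then
\[\pull_h(x,x')\ge(1-\eps)\cdot\bigl(|\psi(x)-\psi(x')|-\eps\bigr)
\quad\text{for all }x,x'\in\X.\]
\end{lemma}

\begin{proof}
Take a $\delta$-chain $x_0,\dots,x_k$ and put $y_i=\psi(x_i)$.
We show by induction on $k$ that its $h$-length is at least
$(1-\eps)\cdot(|y_k-y_0|-\eps)$.
This is trivial if $|y_k-y_0|\le\eps$.
Otherwise take $r$ as in \eqref{taut} for $y=y_0$, and the first $j$ with $|y_j-y_0|\ge r$.
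Then $|y_j-y_0|<r+\delta<2r$, so
\[|h(x_j)-h(x_0)|\ge|g(y_j)-g(y_0)|-\delta>(1-\eps)\cdot|y_j-y_0|.\]
Add the induction hypothesis for $x_j,\dots,x_k$ and use the triangle inequality.
\end{proof}

The next statement takes the place of Theorem~\ref{akopyan}.

\begin{proposition}\label{dense}
The maps that are $\eps$-taut on all of $\PP$ are dense in $\Short(\PP)$.
\end{proposition}

\section{The proofs}\label{proofs}

\begin{proof}[Proof of Proposition~\ref{dense}]
The polyhedron is a countable union of compact sets $K$, each lying in the relative interior
of one simplex $\sigma$ (a vertex is its own interior).
Tautness on $K$ is an open condition.
So, by Baire's theorem, it suffices to approximate a given $f\in\Short(\PP)$ by short maps
that are $\eps$-taut on one such~$K$.

Let $N$ be the union of the simplices that contain $\sigma$.
Identify $\sigma$ with a simplex in $\EE^d$.
If $\dim\sigma=d$, then $N=\sigma$; let $p\colon N\to\EE^d$ be the inclusion.
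Otherwise choose a unit vector $e\perp\sigma$ in $\EE^d$, and define $p\colon N\to\EE^d$ by
\[p(x)=\bar x+|x-\bar x|\cdot e.\]
Here $\bar x$ is the orthogonal projection of $x$ to the affine span of $\sigma$.
Both $\bar x$ and $|x-\bar x|$ are computed in a simplex that contains $x$ and $\sigma$,
and they do not depend on its choice.
By the Pythagorean theorem, $p$ is short on each such simplex, and
\begin{equation}\label{flatten}
|p(x)-y|=|x-y|\quad\text{for }x\in N,\ y\in\sigma.
\end{equation}

Put $s(x)=\dist(x,K)$.
Choose $0<\eta<R$, with $R$ so small that $s>R$ on every simplex not containing $\sigma$.
Applying Lemma~\ref{brehm} to a finite $\eta/2$-net in $\sigma$, we get a folding $\Phi$
with $|\Phi-f|\le\eta$ on $\sigma$.
Set $F=\Phi\circ p$.
Comparing $x\in N$ with a nearest point of $K$ and using \eqref{flatten}, we obtain
\begin{equation}\label{close}
|F(x)-f(x)|\le2\cdot s(x)+\eta.
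\end{equation}

Let us pass from $F$ to $f$ by a logarithmic cutoff.
Let $\lambda=1$ where $s\le\eta$, let $\lambda=0$ where $s\ge R$, and let
$\lambda=\ln(R/s)/\ln(R/\eta)$ in between.
Put
\[g=(1-\lambda)\cdot f+\lambda\cdot F\quad\text{on }N,\qquad g=f\quad\text{elsewhere}.\]
Then $\|g-f\|\le3R$ by \eqref{close}, and $g=f$ on the simplices not containing $\sigma$.
Differentiate along a unit-speed segment in a simplex containing $\sigma$.
Where $\eta<s<R$, we have $|F-f|\le3s$ and $|\lambda'|\le1/(s\cdot\ln(R/\eta))$;
elsewhere $\lambda'=0$ almost everywhere.
So, almost everywhere,
\[|g'|\le(1-\lambda)\cdot|f'|+\lambda\cdot|F'|+|\lambda'|\cdot|F-f|
\le L:=1+\frac{3}{\ln(R/\eta)}.\]
Hence $g/L$ is short.
Taking $R$ small and then $\eta$ much smaller, we make $g/L$ as close to $f$ as we wish,
with $1/L>1-\eps$.

Let $y\in K$.
Near $y$ we have $g=\Phi\circ p$.
By \eqref{radial} and \eqref{flatten}, $|g(x)-g(y)|=|x-y|$ for all $x\in\PP$ close to $y$.
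Thus $g/L$ satisfies \eqref{taut} at $y$ for small $r$ and still smaller $\delta$.
\end{proof}

\begin{proof}[Proof of ``if'' in the main theorem (\ref{main})]
Let $\X$ be the inverse limit of Euclidean $d$-polyhedra $\PP_n$, and let
$\psi_n\colon\X\to\PP_n$ send a thread to its $n$-th term.
The sets $\{\,f\circ\psi_m:f\in\Short(\PP_m)\,\}$ increase with $m$.
Let $S$ be the closure of their union in $\Short(\X)$; it is complete and nonempty.

For $n\ge2$, let $G_n$ be the set of all $h\in S$ such that
\[\pull_h(x,x')\ge(1-\tfrac1n)\cdot\bigl(|\psi_n(x)-\psi_n(x')|-\tfrac1n\bigr)
\quad\text{for all }x,x'\in\X.\]
Consider the maps $g\circ\psi_m$, where $m\ge n$ and $g$ is $\tfrac1n$-taut on all of $\PP_m$.
By Proposition~\ref{dense}, they are dense in $S$.
By Lemma~\ref{lower}, they are interior points of $G_n$, because
$|\psi_m(x)-\psi_m(x')|\ge|\psi_n(x)-\psi_n(x')|$.

Baire's theorem now gives a map $h$ that lies in every $G_n$.
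Letting $n\to\infty$, we get $\pull_h(x,x')\ge|x-x'|$.
The opposite inequality is Proposition~\ref{upper}.
\end{proof}

\begin{proof}[Proof of ``only if'' in the main theorem (\ref{main})]
Let $\iota\colon\X\to\EE^d$ be an intrinsic isometry, and put $a_n=2^{-n}$.
For $x\in\X$, let $B_n(x)$ be the smallest coordinate box with vertices in $a_n\cdot\ZZ^d$
that contains the closed $a_n$-ball centered at $\iota(x)$.
Note that
\[B_{n+1}(x)\subset B_n(x),\qquad\diam B_n(x)\le3\sqrt d\cdot a_n.\]

\emph{The polyhedra.}
Take a separate copy $\{x\}\times B_n(x)$ of the box for each $x\in\X$.
Identify $(x,z)$ with $(x',z)$ if $x$ and $x'$ are joined by an $a_n$-chain $(x_i)$ with
$z\in B_n(x_i)$ for all $i$.
Denote the quotient by $\PP_n$ and the class of $(x,z)$ by $[x,z]_n$.
Set
\[\iota_n[x,z]_n=z,\qquad\psi_n(x)=[x,\iota(x)]_n,\qquad\varphi_{m,n}[x,z]_m=[x,z]_n.\]
The last map is well defined for $m\ge n$, since $B_m(x)\subset B_n(x)$ and $a_m$-chains are
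$a_n$-chains.

The boxes are unions of lattice cubes, so they are glued along whole faces of these cubes.
Only finitely many faces of the lattice occur, and each has finitely many copies in $\PP_n$,
since different copies come from points of $\X$ more than $a_n$ apart.
So $\PP_n$ is a finite complex of cubes, each of which is mapped by $\iota_n$ isometrically.
Its barycentric subdivision is a triangulation.
If $|x-x'|\le a_n$, then $\iota(x')\in B_n(x)$, and so
\begin{equation}\label{overlap}
\psi_n(x')=[x,\iota(x')]_n.
\end{equation}
Since $\pull_\iota$ is finite, any two points of $\X$ are joined by an $a_n$-chain;
thus $\PP_n$ is connected.
Give it the length metric.
Then $\iota_n$ is short, so every box, and hence every simplex, lies in $\PP_n$ isometrically.
Therefore $\PP_n$ is a Euclidean $d$-polyhedron.

The maps $\varphi_{m,n}$ are isometric on boxes, hence short, and they form an inverse system.
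By \eqref{overlap}, $|\psi_n(x)-\psi_n(x')|=|\iota(x)-\iota(x')|$ whenever $|x-x'|\le a_n$.
Summing along chains, we get
\[|\psi_n(x)-\psi_n(x')|\le\pull_{\iota,a_n}(x,x')\le|x-x'|\quad\text{for all }x,x'\in\X.\]
Thus $\psi=(\psi_n)$ is a short map from $\X$ to the space of threads $\Y$.

\emph{The map $\psi$ is onto.}
Any thread has the form $([x_n,z]_n)$ with one fixed $z$.
Let $x$ be a partial limit of $(x_n)$.
Since $z\in B_n(x_n)$, we have $\iota(x)=z$.
Given $n$, choose $m\ge n$ with $|x_m-x|\le a_n$.
Then $[x_n,z]_n=[x_m,z]_n=[x,z]_n=\psi_n(x)$.

\emph{The map $\psi$ is injective.}
Suppose $\psi(x)=\psi(x')$, and put $z=\iota(x)=\iota(x')$.
For each $n$ there is an $a_n$-chain from $x$ to $x'$ whose $\iota$-image lies within
$3\sqrt d\cdot a_n$ of $z$.
Fix $\delta>0$.
By compactness, for large $n$ this chain lies within $\delta/3$ of the fiber $\iota^{-1}(z)$,
and its steps are at most $\delta/3$.
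Moving its points to nearest points of the fiber, we get a $\delta$-chain from $x$ to $x'$ of
$\iota$-length zero.
Hence $|x-x'|=\pull_\iota(x,x')=0$.

\emph{The map $\psi$ is an isometry.}
It is a short bijection from a compact space.
So $\Y$ is compact and $\psi^{-1}$ is uniformly continuous; in particular, $\psi^{-1}$ takes
fine chains to fine chains.
The map $h=\iota\circ\psi^{-1}$ sends a thread $(y_n)$ to $\iota_n(y_n)$, so it is short.
By Proposition~\ref{upper},
\[|x-x'|=\pull_\iota(x,x')\le\pull_h(\psi(x),\psi(x'))\le|\psi(x)-\psi(x')|\le|x-x'|.
\qedhere\]
\end{proof}

\noindent{\it Remark.}
Some authors call any space glued from finitely many Euclidean simplices a polyhedron,
allowing two points of a simplex to be joined by a shorter route outside it.
The proof covers this definition too.
Only \eqref{flatten} and its consequence \eqref{close} are affected, and \eqref{flatten} is
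needed only for $y\in K$ and $|x-y|<R$.
There it remains true: a broken line of length less than $R$ that starts at $y$ uses only
simplices containing $\sigma$, and $p$ is short on these.

\section{Comments and open questions}\label{comments}

The induction with the set $\Omega$ in Lemma~\ref{brehm} is the known proof of Brehm's theorem
\cite{brehm,akopyan-tarasov,petrunin-yashinski}.
It is shortened here in two ways.
Starting with a bounded folding of the whole space removes the ``blind zone'' treated in
\cite{petrunin-yashinski}, and our definition of a folding removes the triangulations.
That Brehm's theorem yields approximations by isometric maps in $\EE^d$ is noted in \cite{KSS}.

The logarithmic cutoff is a standard device; for a similar interpolation in the study of
typical Lipschitz maps, see \cite{dymond-maleva}.
Lemma~\ref{lower} plays the role of the semicontinuity of $\pull$ in \cite{petrunin}.
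That paper also observes that inverse limits of length spaces are length spaces, and that
$\iota$ collapses no nontrivial connected set.
These facts lie behind Proposition~\ref{upper} and the injectivity of~$\psi$.

The argument does not reprove Theorem~\ref{akopyan}, since the maps it produces need not be
piecewise linear.
It does show that intrinsic isometries form a residual subset of $S$.
For the constant system $\PP_n=\PP$ we have $S=\Short(\PP)$, so a typical short map from a
Euclidean $d$-polyhedron to $\EE^d$ is an intrinsic isometry.
For general limits, the argument leaves the following unanswered.

\begin{question}
Let $\X$ be pro-Euclidean of rank $\le d$.
Is every short map $\X\to\EE^d$ a uniform limit of intrinsic isometries?
\end{question}

\end{document}
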